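\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\eop}{\hfill$\diamond$\medskip}

\title{Stationary Solutions of SPDEs with Non-Zero Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth stochastic evolution equation has a finite stationary set, determined by the driving noise, whenever it has an ergodic invariant measure with no zero Lyapunov exponent. Under a strong Feller condition and a controllability condition the set can be taken to be one point, that is, a pathwise stationary solution. Positive exponents are allowed, so the dynamics may be chaotic. The solutions are hyperbolic and their laws approximate the invariant measure. If the noise is non-degenerate and some exponent is positive, there are infinitely many of them. The results apply to reaction-diffusion systems, and to the two-dimensional Navier--Stokes equations at every viscosity for which zero is not an exponent.
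\end{abstract}

\section{Introduction, Basic Notation and Main Results}

A pathwise stationary solution of a stochastic partial differential equation (SPDE) with solution operator $\varphi$ is a function $Y$ of the noise satisfying $\varphi(t,\omega)Y(\omega)=Y(\theta_t\omega)$. It takes the place of an equilibrium, and the local theory of random dynamical systems, in particular the stable manifold theorem, is built around it (Arnold \cite{ar}; Mohammed, Zhang and Zhao \cite{mzz}). A deterministic dissipative equation has an equilibrium for topological reasons, whether or not it is stable. Such arguments fail for random systems (Ochs and Oseledets \cite{oo}), and Zhang and Zhao \cite{zz2} single out existence as the question which the local theory leaves open. In \cite{zz1,zz2} they answer it for scalar equations with strictly monotone drift, using backward doubly stochastic differential equations.

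Most other existence results also produce a stable solution, as a limit of solutions started in the remote past. They use contraction \cite{cks,ma}, an order structure \cite{ac}, the special structure of the Burgers equation \cite{bk,li}, or a negative top Lyapunov exponent \cite{lj,fgs}. Such a limit is not to be expected in a chaotic regime, where the noise determines only a diffuse measure on the state space (Ledrappier and Young \cite{ly}). Unstable stationary solutions have been studied through infinite horizon integral equations, when a constant linear part supplies an exponential dichotomy \cite{mzz,fz}, and for algebraic or uniformly hyperbolic maps \cite{lind,hll}. One can also enlarge the probability space by the state variable, but then the solution is no longer a function of the noise.

In this paper we show that stability is not needed. It is enough that zero is not a Lyapunov exponent, which is the hyperbolicity assumption of the stable manifold theorem itself. Our solutions live on the original Wiener space and, like the unstable solutions of \cite{mzz}, may depend on the future of the noise.

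Let $(\Omega,P)$ be the two-sided Wiener space of finitely or countably many independent Brownian motions $\beta_j$, with shift $\theta_t$. We allow $\Omega$ to be replaced by an invariant Borel subset of full measure. The increments in $[s,t]$ generate the $\sigma$-field $\F_{s,t}$. Let $(H,|\cdot|)$ be a separable Hilbert space, and let $\varphi(t,\omega):H\to H$, $t\geq0$, be a Borel cocycle over $\theta$. We write $\varphi_{s,t}=\varphi(t-s,\theta_s\omega)$ and assume that $\varphi_{s,t}(x)$ is continuous in $(s,t,x)$ and $\F_{s,t}$-measurable. The transition probabilities are denoted by $P_t(x,\cdot)$.

\begin{defi}
A stationary set of order $n$ is a set $\mathcal Y(\omega)=\{Y_1(\omega),\dots,Y_n(\omega)\}$, with $P$-measurable $Y_j:\Omega\to H$, such that
\[
\varphi(t,\omega)\mathcal Y(\omega)=\mathcal Y(\theta_t\omega)\quad\text{for all }t\geq0
\]
on a $\theta$-invariant set of full measure. For $n=1$ it is a stationary solution. It is hyperbolic of index $k$ if each $\log^+\|D\varphi_{0,1}(Y_j)\|$ is integrable and the Lyapunov exponents along each $Y_j$ are non-zero, exactly $k$ of them being positive.
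\end{defi}

We consider the following conditions.
\begin{description}
\item[(A.1).] The probability measure $\mu$ is invariant for $(P_t)$ and ergodic for $P_1$.
\item[(A.2).] Each $\varphi_{s,t}$ is $C^1$, and each $D\varphi_{0,1}(x)$ is compact. There is an $\F_{0,3}\otimes\mathscr B(H)$-measurable $\Gamma(\omega,x)\geq1$ with $\log\Gamma\in L^1(P\otimes\mu)$ such that, for $0\leq s\leq t\leq3$, both $\varphi_{s,t}$ and $D\varphi_{s,t}$ are $\Gamma(\omega,x)$-Lipschitz on the unit ball about $\varphi_{0,s}(x)$.
\end{description}
Under these two conditions the singular values of $D\varphi_{0,t}(x)$ have non-random exponential growth rates $\lambda_1\geq\lambda_2\geq\dots\geq-\infty$ for $P\otimes\mu$-a.e.\ $(\omega,x)$. These are the Lyapunov exponents of $\mu$. The number $k$ of positive ones is finite.
\begin{description}
\item[(A.3).] No $\lambda_i$ is zero.
\item[(A.4).] There is $x_*\in H$ with the following two properties.

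(a) For every compact set $\mathcal K$ and neighbourhood $O$ of $x_*$, there is an integer $t\geq1$ with $P(\varphi_{0,t}\mathcal K\subset O)>0$.

(b) For some integer $t_*\geq1$, $P_{t_*}(y,\cdot)\to P_{t_*}(x_*,\cdot)$ in total variation as $y\to x_*$.
\item[(A.5).] For every closed $\mathcal S\subset H$ and $\mu$-a.e.\ $x\in\mathcal S$, the tangent vectors of $\mathcal S$ at $x$ span a dense subspace. Here a tangent vector is a limit of $(x_i-x)/s_i$ with $x_i\in\mathcal S$ and $s_i\downarrow0$.
\end{description}
The last two conditions express non-degeneracy of the noise. Under (A.4), every $P_1$-invariant probability measure charges every neighbourhood of $x_*$, so no two of them are mutually singular. Hence there is at most one, and it is ergodic.

Let $\X$ be the set of pairs $\xi=(\omega,u)\in\Omega\times C(\R;H)$ in which $u$ is an entire solution, that is, $u(t)=\varphi_{s,t}(u(s))$ for all $s\leq t$. Put $\Theta_t\xi=(\theta_t\omega,u(t+\cdot))$. Let $m$ be the joint law of the noise and the stationary Markov process with marginal $\mu$. Under $m$, the past of $(\omega,u)$ up to time $s$ is independent of $\F_{s,\infty}$. The measure $m$ is $\Theta$-invariant, and it is ergodic for $\Theta_1$ by (A.1) (see \cite{ki}).

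\begin{thm}\label{t1}
Under Conditions {\rm(A.1)--(A.3)} there is an integer $n\geq1$ with the following property. Let $\psi:\Omega\times H\to\R^p$ be bounded, Borel, and Lipschitz in $x$ uniformly in $\omega$, and let $\eta>0$. Then there is a stationary set of order $n$, hyperbolic of index $k$, such that
\begin{equation}\label{equi}
\Big|\frac1n\sum_{j=1}^nE\,\psi(\omega,Y_j(\omega))-\int\psi(\omega,u(0))\,dm\Big|\leq2\eta .
\end{equation}
\end{thm}

\begin{thm}\label{t2}
Under Conditions {\rm(A.1)--(A.4)}, Theorem \ref{t1} holds with $n=1$. Thus hyperbolic stationary solutions of index $k$ exist, and $\mu$ is a weak limit of their laws.
\end{thm}

\begin{thm}\label{t3}
Under Conditions {\rm(A.1)--(A.5)}, if $\lambda_1>0$, there are infinitely many hyperbolic stationary solutions of index $k$, no two of them equal a.s. At most one stationary solution is $\F_{-\infty,0}$-measurable.
\end{thm}

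For $k=0$, Theorems \ref{t1} and \ref{t2} are versions of results of Le Jan \cite{lj} and of Flandoli, Gess and Scheutzow \cite{fgs}. The new case is $k\geq1$.

We apply the theorems to two SPDEs. The first is the Navier--Stokes system on $\mathbb T^2$,
\begin{equation}\label{ns}
du=[\nu\Delta u-B(u,u)]dt+\sum_jb_je_j\,d\beta_j .
\end{equation}
Here $H$ is the space of divergence-free $L^2$ fields of mean zero, $B(u,v)$ is the projection of $(u\cdot\nabla)v$ on $H$, and $(e_j)$ is an orthonormal basis with $-\Delta e_j=\alpha_je_j$. We assume that $|b_j|\alpha_j^{\kappa/2}$ is bounded above and away from zero for some $\kappa\geq3$. The second is the system
\begin{equation}\label{rd}
du=[\nu\partial_x^2u+f(u)]dt+dW
\end{equation}
in $H=L^2(\mathbb T;\R^d)$, with $W$ a cylindrical Brownian motion. We assume that $f\in C^2(\R^d;\R^d)$ has bounded first and second derivatives, and that for some $c,R>0$ we have $\langle f'(p)a,a\rangle\leq-c|a|^2$ whenever $|p|\geq R$. Thus the monotonicity of \cite{zz2} is required only outside a ball.

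\begin{cor}\label{c1}
For every $\nu>0$, each of Eq.\eqref{ns} and Eq.\eqref{rd} has a unique invariant measure $\mu$. Either zero is a Lyapunov exponent of $\mu$, or the equation has a hyperbolic stationary solution. In the second case it has infinitely many if $\lambda_1>0$.
\end{cor}

Condition (A.3) is a real hypothesis. It cannot be removed from Theorem \ref{t1} (Remark \ref{so3}), and we do not decide for which small viscosities it holds. Nor do we cover the general nonlinear noise of \cite{zz2}, since we need a smooth cocycle. A chaotic equation for which every condition can be checked is the Hopf normal form in $\mathbb C$,
\begin{equation}\label{hopf}
dz=[(\alpha+i\beta)z-(a+ib)|z|^2z]dt+\varepsilon\,d(\beta_1+i\beta_2),\qquad a,\varepsilon>0 .
\end{equation}
Chemnitz and Engel \cite{ce} proved that $\lambda_1>0$ for suitable parameters with strong shear $b$.

\begin{cor}\label{c2}
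Whenever $\lambda_1>0$, Eq.\eqref{hopf} has infinitely many hyperbolic stationary solutions of index $1$.
\end{cor}

The proof has three parts. In Section \ref{s2} we glue finite pieces of solutions. This is a version of the shadowing lemma of Katok \cite{ka}, which Lian and Young \cite{lyo} extended to Hilbert spaces. In the deterministic theory one repeats a single piece periodically. The noise never repeats, so we must instead select a sequence of pieces from $\omega$ in a way which commutes with the shift. In Section \ref{s3} we show that the initial values fall into finitely many classes, within each of which any two solutions can be connected. The martingale argument there adapts the one used by Le Jan \cite{lj} for stable sets. The classes are analogous to the transition classes of symbolic dynamics \cite{aq}. In Section \ref{s4} we make the selection. Gluing orbits between sparse marker times is an idea of Lind \cite{lind}, who used it for toral automorphisms, where a specification property is available. Section \ref{s5} contains the applications.

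\section{Finite Horizon Problems and Shadowing}\label{s2}

\subsection{Hyperbolic pieces and the main result}

Conditions (A.1)--(A.3) are assumed in Sections \ref{s2}--\ref{s4}. Let $\mathcal P$ be the Polish space of bounded projections of rank $k$ on $H$, with the operator norm. Along a solution $u$ put $A(t,s)=D\varphi_{s,t}(u(s))$. A \emph{splitting} over a set of times is a family $\Pi(t)\in\mathcal P$ such that, for $s\leq t$, we have $A(t,s)\Pi(s)=\Pi(t)A(t,s)$ and $A(t,s)$ is injective on $\ran\Pi(s)$. Its Green function is
\[
G(t,s)=\begin{cases}A(t,s)(I-\Pi(s)),&t\geq s,\\
-\big(A(s,t)|_{\ran\Pi(t)}\big)^{-1}\Pi(s),&t<s.\end{cases}
\]
Note that $G(s,t)A(t,s)=-\Pi(s)$ for $s<t$. So if $\|G(t,s)\|+\|G(s,t)\|\to0$ along a sequence $t\to\infty$, then
\begin{equation}\label{ker}
\ker\Pi(s)=\{w:\ A(t,s)w\to0\text{ along this sequence}\}.
\end{equation}
If two splittings along the same solution have the same kernel at time $t$, then for $s<t$
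\begin{equation}\label{diff}
\Pi(t)-\Pi'(t)=(I-\Pi'(t))\Pi(t)=-G'(t,s)G(s,t).
\end{equation}

We use the multiplicative ergodic theorem for log-integrable cocycles of compact operators in the following form (\cite{ll} for injective cocycles, \cite{gq,bd} in general). Fix $0<\gamma<\inf_i|\lambda_i|$. For $m$-a.e.\ $\xi$ there is a splitting over $\Z$, measurable in $\xi$, such that for every $\epsilon>0$
\begin{equation}\label{met}
\sup_{i,j\in\Z}e^{-\epsilon|i|+\gamma|j-i|}\|G(j,i)\|<\infty .
\end{equation}
Write $\Gamma(\xi)=\Gamma(\omega,u(0))$.

\begin{lem}\label{pesin}
There are $\ell\geq1$ and a Borel set $\Lambda\subset\X$ with $m(\Lambda)>1/2$ such that each $\xi\in\Lambda$ has a splitting over $\R$, with $\Pi_\xi:=\Pi(0)$ Borel in $\xi$, and for all $s,t\in\R$, $i\in\Z$, $N\geq1$,
\[
\|G(t,s)\|\leq\ell e^{\gamma|s|/8-\gamma|t-s|},\qquad
\Gamma(\Theta_i\xi)\leq\ell e^{\gamma|i|/8},\qquad
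\sum_{0\leq j<N}\log\Gamma(\Theta_j\xi)\leq\ell N .
\]
\end{lem}
\emph{Proof}. Extend the splitting by $\Pi(t)=-A(t,j)G(j,j+1)A(j+1,t)$ for $j\leq t\leq j+1$. The extended Green function is
\[
G(t,s)=A(t,\lfloor t\rfloor)\,G(\lfloor t\rfloor,\lceil s\rceil)\,A(\lceil s\rceil,s)+1_{\{s\leq t<\lceil s\rceil\}}A(t,s).
\]
By Birkhoff's theorem, the averages of $\log\Gamma(\Theta_i\xi)$ converge and $\log\Gamma(\Theta_i\xi)=o(|i|)$ a.s. Together with \eqref{met}, this gives the three bounds with an a.s.\ finite random $\ell$. Now take a large constant $\ell$. \eop

A \emph{state} is a triple $(t,x,\Pi)\in\R\times H\times\mathcal P$. If $\Theta_t\xi\in\Lambda$, we put $\sigma_t(\xi)=(t,u(t),\Pi_{\Theta_t\xi})$. Fix the constants
\[
C_1=\ell^2e^{\gamma}\sum_{i\in\Z}e^{-\gamma|i|/2},\qquad \varrho=\frac1{48\ell C_1},\qquad\delta=\frac{\varrho}{24\ell},
\]
and an integer $N_0$ with $\ell e^{-\gamma N_0}\leq1/8$.

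\begin{defi}\label{piece}
Given $\omega$, a piece consists of times $t_0<\dots<t_N$ with $N\geq N_0$ and $1\leq t_{j+1}-t_j\leq2$, a solution $x$ on $[t_0,t_N]$, a splitting $\Pi_j=\Pi(t_j)$ along $x$, and numbers $\Gamma_j\geq1$, $0\leq j<N$. With $d_j=\min(j,N-j)$, we require:

{\rm(i)} $\|G(t_j,t_i)\|\leq\ell e^{\gamma d_i/4-\gamma|j-i|}$;

{\rm(ii)} $\Gamma_j\leq\ell e^{\gamma d_j/4}$ and $\sum_j\log\Gamma_j\leq2\ell N$;

{\rm(iii)} for $t_j\leq r\leq r'\leq t_{j+1}$, the map $\varphi_{r,r'}$ is $\Gamma_j$-Lipschitz on the unit ball about $x(r)$, and $D\varphi_{t_j,t_{j+1}}$ is $\Gamma_j$-Lipschitz on the unit ball about $x(t_j)$.

The piece goes from the state $(t_0,x(t_0),\Pi_0)$ to the state $(t_N,x(t_N),\Pi_N)$. Two states are close if their times agree, $|x-x'|\leq\delta$ and $\|\Pi-\Pi'\|\leq\delta$. A chain is a sequence of pieces, each ending close to the start of the next. The times at which the pieces meet are its junctions.
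\end{defi}

\begin{lem}\label{join}
If $\Theta_s\xi,\Theta_t\xi\in\Lambda$ for real $s,t$ with $t-s\geq N_0$, there is a piece along $u$ from $\sigma_s(\xi)$ to $\sigma_t(\xi)$. It has unit steps if $t-s$ is an integer.
\end{lem}
\emph{Proof}. Lemma \ref{pesin} gives two splittings along $u$, one from $\Theta_s\xi$ and one from $\Theta_t\xi$. They have the same kernels by \eqref{ker}. They are therefore equal, by \eqref{diff} with the earlier time tending to $-\infty$. Divide $[s,t]$ into $N=\lfloor t-s\rfloor$ equal steps. Then $|t_j-t_i|\geq|j-i|$ and $\min(t_i-s,t-t_i)\leq2d_i$, which gives (i). For (ii) and (iii), let $\Gamma_j$ be the smaller of $\Gamma(\Theta_{s+\lfloor t_j-s\rfloor}\xi)$ and $\Gamma(\Theta_{t+\lfloor t_j-t\rfloor}\xi)$. \eop

The objective of this section is to prove

\begin{thm}\label{shadow}
To each two-sided infinite chain one can assign an entire solution $y$, in a Borel way which commutes with time shifts, so that on each piece
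\begin{equation}\label{est}
|y(t_j)-x(t_j)|\leq\varrho e^{-\gamma d_j/2},\qquad
\sup_{[t_j,t_{j+1}]}|y-x|\leq\tfrac12e^{-\gamma d_j/4}.
\end{equation}
Let $(T_p)_{p\in\Z}$ be the junctions. For each $p$ and $w\in H$, the sequence $|D\varphi_{T_p,T_q}(y(T_p))w|$ is either $O(2^{-q})$ or at least $c2^q$, for some $c>0$ and all large $q$. The vectors of the first kind form a subspace of codimension $k$.
\end{thm}

By \eqref{est}, the integral of $|y-x|$ over a piece is at most a constant $C_2$ depending only on $\gamma$.

\subsection{The boundary value problem on a piece}

Fix a piece. Put $A_j=A(t_{j+1},t_j)$ and
\[
R_j(v)=\varphi_{t_j,t_{j+1}}(x(t_j)+v)-x(t_{j+1})-A_jv .
\]
Put $\hat G_j=G(t_j,t_N)$ for $j<N$ and $\hat G_N=-\Pi_N$. For $a,b\in H$ consider the equation
\begin{equation}\label{bvp}
v_j=G(t_j,t_0)a+\hat G_jb+\sum_{i=0}^{N-1}G(t_j,t_{i+1})R_i(v_i),\qquad0\leq j\leq N.
\end{equation}
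It is equivalent to
\[
v_{j+1}=A_jv_j+R_j(v_j),\qquad(I-\Pi_0)v_0=(I-\Pi_0)a,\qquad\Pi_Nv_N=-\Pi_Nb,
\]
since the homogeneous linear problem has only the zero solution. We use the norm $\|v\|=\max_je^{\gamma d_j/2}|v_j|$ on sequences and the maximum norm on pairs $(a,b)$.

\begin{lem}\label{cross}
For $|a|,|b|\leq4\delta$, Eq.\eqref{bvp} has a unique solution with $\|v\|\leq\varrho$. It satisfies
\[
v_0=(I-\Pi_0)a+U(a,b),\qquad v_N=-\Pi_Nb+V(a,b),
\]
where $U$ and $V$ are $\frac14$-Lipschitz and vanish at $(0,0)$.
\end{lem}
\emph{Proof}. For $\|v\|,\|v'\|\leq\varrho$, property (iii) gives $|R_i(v_i)-R_i(v_i')|\leq\Gamma_i\varrho e^{-\gamma d_i}\|v-v'\|$. Since $|d_i-d_j|\leq|i-j|$, properties (i) and (ii) give
\[
\|G(t_j,t_{i+1})\|\,\Gamma_ie^{-\gamma d_i}\leq\ell^2e^{\gamma}e^{-\gamma d_j/2}e^{-\gamma|j-i-1|/2}.
\]
Hence the sum in \eqref{bvp} is $C_1\varrho$-Lipschitz in $v$, and $C_1\varrho\leq1/2$. The other two terms together have norm at most $3\ell\max(|a|,|b|)\leq\varrho/2$. The contraction principle gives the solution and shows that it is $6\ell$-Lipschitz in $(a,b)$. Reading \eqref{bvp} at $j=0$ and $j=N$, we see that $U$ and $V$ have Lipschitz constant at most $\ell e^{-\gamma N}+6\ell C_1\varrho\leq1/4$. \eop

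\subsection{Proof of Theorem \ref{shadow}}

\underline{Existence}. Let the $p$-th piece occupy $[T_p,T_{p+1}]$ and have the maps $U_p,V_p$. Let $(T_p,x_p^-,\Pi_p^-)$ be the end of the $(p-1)$-th piece, and $(T_p,x_p^+,\Pi_p^+)$ the start of the $p$-th. Given a sequence $(c_p)$ with $|c_p|\leq4\delta$, solve \eqref{bvp} on the $p$-th piece with $(a,b)=(c_p,c_{p+1})$. The resulting solutions match at $T_p$ exactly when
\[
c_p=x_p^--x_p^++(\Pi_p^+-\Pi_p^-)c_p+V_{p-1}(c_{p-1},c_p)-U_p(c_p,c_{p+1}).
\]
The right side is a $\frac34$-contraction of the ball of radius $4\delta$ in the space of bounded sequences into itself. Its fixed point gives $y$. The first bound in \eqref{est} is $\|v\|\leq\varrho$, and the second follows from (ii) and (iii). Both fixed points are limits of Picard iterations, so $y$ is a Borel function of $\omega$ and the chain. The construction does not refer to the origin of time.

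\underline{Hyperbolicity}. Let $w(t)$ solve the equation linearised along $y$. On a piece, $w_j=w(t_j)$ satisfies $w_{j+1}=A_jw_j+E_jw_j$ with $\|E_j\|\leq\Gamma_j\varrho e^{-\gamma d_j/2}$. So it solves \eqref{bvp} with $E_iw_i$ in place of $R_i(v_i)$, and with $a=(I-\Pi_0)w_0$, $b=-\Pi_Nw_N$. The estimates in Lemma \ref{cross} yield
\[
\max\big(|\Pi_0w_0|,|(I-\Pi_N)w_N|\big)\leq\tfrac14\max\big(|(I-\Pi_0)w_0|,|\Pi_Nw_N|\big).
\]
Put $g_q=|\Pi_q^+w(T_q)|$ and $h_q=|(I-\Pi_q^+)w(T_q)|$. Replacing $\Pi_q^+$ by $\Pi_q^-$ changes each of them by at most $\delta(g_q+h_q)$. Since $\delta\leq1/10$, it follows that
\[
\max(g_q,h_{q+1})\leq\tfrac12\max(h_q,g_{q+1}).
\]
If $g_q>h_q$, then $g_{q+1}\geq2g_q$ and $g_{q+1}>h_{q+1}$, so $w$ grows as stated. If $g_q\leq h_q$ for all $q\geq p$, then $h_{q+1}\leq h_q/2$, so $w$ decays.

Non-zero vectors of $\ran\Pi_p^+$ grow, so the codimension is at least $k$. Conversely, for each $Q$, any subspace of dimension $k+1$ contains a unit vector with $g_Q=0$. This vector has $g_q\leq h_q$ for $p\leq q\leq Q$. A limit point of such vectors as $Q\to\infty$ decays. So the codimension is $k$. \eop

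\section{Connecting Two Solutions}\label{s3}

\subsection{Tracks and classes}

Fix $\omega$. We write $\sigma\to\sigma'$ if some finite chain starts at a state close to $\sigma$ and ends at $\sigma'$. This relation is transitive.

\begin{defi}
A track is a family of states $\sigma_t=(t,x_t,\Pi_t)$, indexed by a set of non-negative integers of lower density greater than $1/2$, in which any two states at least $N_0$ apart in time are joined by a piece. It is a track of $x\in H$ if $x_t=\varphi_{0,t}(x)$ for all its large indices $t$. Two tracks touch if they have close states at infinitely many times. We write $x\sim_\omega y$ if a finite sequence of tracks, each touching the next, leads from a track of $x$ to a track of $y$.
\end{defi}

Put $T(\xi)=\{t\in\Z:\ t\geq0,\ \Theta_t\xi\in\Lambda\}$. By the ergodic theorem and Lemma \ref{join}, the family $(\sigma_t(\xi))_{t\in T(\xi)}$ is a track of $u(0)$ for $m$-a.e.\ $\xi$.

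\begin{lem}\label{tracks}
Two tracks of the same point touch. If $x\sim_\omega y$ and $\sigma,\sigma'$ are tracks of $x,y$, then for each index $s$ of $\sigma$ we have $\sigma_s\to\sigma_t'$ for all large indices $t$ of $\sigma'$.
\end{lem}
\emph{Proof}. Two tracks have infinitely many common indices, by the density condition. Suppose they are tracks of the same point, and let $s<t$ be large common indices with $t-s\geq N_0$. By Definition \ref{piece}(i), for both tracks $\|G(t,s)\|$ and $\|G(s,t)\|$ are at most $\ell e^{-\gamma(t-s)/2}$. By \eqref{ker} the projections have the same kernels at the large common indices. Then \eqref{diff} gives $\|\Pi_t-\Pi_t'\|\to0$ along these indices, so the tracks touch.

If $x\sim_\omega y$, we can therefore take the sequence of tracks to begin with $\sigma$ and end with $\sigma'$. Start at $\sigma_s$ and follow the current track for a time at least $N_0$, until it is close to the next one. Pass to the next track and repeat. \eop

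Thus $\sim_\omega$ is an equivalence relation on the set of points which have a track. It depends only on the noise after time $0$. The intermediate tracks may begin at any time, so for integers $t\geq0$
\begin{equation}\label{inv}
x\sim_\omega y\quad\Longleftrightarrow\quad\varphi_{0,t}(x)\sim_{\theta_t\omega}\varphi_{0,t}(y).
\end{equation}

The conditions in Definition \ref{piece} are Borel, so the relations $\to$ and $\sim$ are analytic, jointly with $\omega$. We use three standard facts (\cite{bs}, Chapter 7). Analytic sets are universally measurable. They admit universally measurable selections. Finally, the set of parameters for which a Borel kernel gives mass greater than a given number to the section of an analytic set is analytic.

Let $m_\omega$ be the conditional law of $\xi$ given $\omega$.

\begin{prop}\label{classes}
There is an integer $n$ such that, for a.e.\ $\omega$, the relation $\sim_\omega$ has $n$ classes $\mathcal C_1,\dots,\mathcal C_n$ with
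\[
\mu(\mathcal C_j)=m_\omega(u(0)\in\mathcal C_j)=1/n .
\]
Under Condition {\rm(A.4)}, $n=1$.
\end{prop}

\subsection{Proof of Proposition \ref{classes}}

Put $g(\omega,x)=\mu\{y:y\sim_\omega x\}$ and $q=\int g\,d(P\otimes\mu)$. Let $\mathscr C(\omega)$ be the countable family of classes of positive $\mu$-measure. Then $q=E\sum_{\mathcal C\in\mathscr C(\omega)}\mu(\mathcal C)^2$.

\underline{Step 1: $q>0$}. By separability there is a Borel set $\Lambda_0\subset\Lambda$ with $m(\Lambda_0)>0$ on which any two states $\sigma_0(\xi)$ are close. Let $\xi$ and $\xi'$ each have law $m$, with independent pasts and the same noise after time $0$. Given that noise, they are independent and identically distributed. So by Jensen's inequality, for each integer $t\geq0$ the probability that $\Theta_t\xi$ and $\Theta_t\xi'$ both lie in $\Lambda_0$ is at least $m(\Lambda_0)^2$. With at least this probability it happens for infinitely many $t$. The two tracks then touch, and $u(0)\sim_\omega u'(0)$. Since $u(0)$, $u'(0)$ and the future noise are independent, $q\geq m(\Lambda_0)^2$.

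\underline{Step 2: the masses are preserved}. Fix an integer $t\geq1$ and condition on $\F_{t,\infty}$. This fixes $\mathscr C(\theta_t\omega)$. For each $\mathcal C$ in this family, $\mu(\varphi_{0,t}^{-1}\mathcal C)$ has conditional mean $\mu(\mathcal C)$, because $\mu$ is invariant. By \eqref{inv} and Jensen's inequality,
\[
q\ \geq\ E\sum_{\mathcal C\in\mathscr C(\theta_t\omega)}\mu(\varphi_{0,t}^{-1}\mathcal C)^2\ \geq\ E\sum_{\mathcal C\in\mathscr C(\theta_t\omega)}\mu(\mathcal C)^2\ =\ q .
\]
Hence all the conditional variances vanish, and a.s.
\begin{equation}\label{mass}
\mu(\varphi_{0,t}^{-1}\mathcal C)=\mu(\mathcal C)\qquad\text{for all }\mathcal C\in\mathscr C(\theta_t\omega).
\end{equation}
In particular $g(\omega,x)\geq g(\theta_1\omega,\varphi_{0,1}(x))$ a.e. By ergodicity, $g=q$ a.e. So a.s.\ the classes of positive measure all have measure $q$ and cover a set of full measure. Thus $n=1/q$ is an integer.

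\underline{Step 3: the conditional law}. Fix a typical noise after time $0$ and one of its $n$ classes $\mathcal C$. By \eqref{mass} shifted in time, for almost every past noise,
\begin{equation}\label{mass2}
\mu(\varphi_{-t,0}^{-1}\mathcal C)=1/n\qquad\text{for all integers }t\geq1 .
\end{equation}
The left side is the conditional probability of $u(0)\in\mathcal C$ given $\F_{-t,\infty}$. Martingale convergence gives $m_\omega(u(0)\in\mathcal C)=1/n$.

\underline{Step 4: $n=1$ under (A.4)}. Keep $\mathcal C$ as in Step 3 and regard it as a non-random set. By \eqref{mass2} and stationarity of the noise, $\mu(\varphi_{0,t}^{-1}\mathcal C)=1/n$ a.s.\ for every integer $t\geq1$.

Let $\epsilon>0$. Choose a continuous $\chi:H\to[0,1]$ with $\int|\chi-1_{\mathcal C}|\,dP_{t_*}(x_*,\cdot)<\epsilon$. By (A.4)(b), the same bound holds with $y$ in place of $x_*$ when $y$ is near $x_*$. Also $E|\chi(\varphi_{0,t_*}y)-\chi(\varphi_{0,t_*}x_*)|\to0$ as $y\to x_*$. Hence there is a neighbourhood $O$ of $x_*$ such that
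\[
E\big|1_{\mathcal C}(\varphi_{0,t_*}y)-1_{\mathcal C}(\varphi_{0,t_*}x_*)\big|\leq3\epsilon,\qquad y\in O.
\]
Take a compact $\mathcal K$ with $\mu(\mathcal K)>1-\epsilon$, and take $t$ from (A.4)(a). The map $\varphi_{t,t+t_*}$ is independent of $\varphi_{0,t}$, so
\[
E\Big[\big|\mu(\varphi_{0,t+t_*}^{-1}\mathcal C)-1_{\mathcal C}(\varphi_{t,t+t_*}x_*)\big|\ \Big|\ \varphi_{0,t}\mathcal K\subset O\Big]\leq4\epsilon .
\]
Thus $1/n$ is within $4\epsilon$ of $\{0,1\}$. As $\epsilon$ is arbitrary, $n=1$. \eop

\section{Stationary Solutions on the Infinite Horizon}\label{s4}

\subsection{Markers and perfection}

We will evaluate $m_{\theta_t\omega}$ at random times, so we need a version for which
\begin{equation}\label{perf}
\Theta_tm_\omega=m_{\theta_t\omega}\qquad\text{for all }t\in\R
\end{equation}
on an invariant set of full measure. For each fixed $t$ this identity holds a.s. Consider the set of $\omega$ for which $t\mapsto\Theta_{-t}m_{\theta_t\omega}$ is Lebesgue-a.e.\ equal to a single probability measure on the fibre over $\omega$. This set is Borel and invariant, and it has full measure by Fubini's theorem. On it we replace $m_\omega$ by that single measure, which gives \eqref{perf}.

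\begin{lem}\label{markers}
Let $P(M)>0$ and $L>0$. On an invariant set of full measure there is a measurable random set $Z(\omega)\subset\{t:\theta_t\omega\in M\}$ with $Z(\theta_s\omega)=Z(\omega)-s$ for all $s$. Its points are at least $L$ apart, and it has positive density in both directions.
\end{lem}
\emph{Proof}. We may assume that $M$ is Borel. Let $Z_0$ be the set of $t$ such that $r\mapsto\beta_1(r+1)-\beta_1(r)$ vanishes at $t$ and is positive on $(t,t+L]$. This is a stationary point process of positive intensity with gaps at least $L$. Almost every $\theta$-orbit spends positive time in $M$. So by Fubini's theorem there is $s\in\R$ for which $Z=\{t+s:\ t\in Z_0,\ \theta_{t+s}\omega\in M\}$ has positive intensity. Now apply the ergodic theorem. \eop

We call the points of $Z$ markers.

\begin{lem}\label{stat}
Let $Z$ be as above and $0<S<L$. Suppose that an unordered family of $n$ two-sided chains is assigned measurably to each $\omega$ in an invariant set of full measure, in a way which commutes with all time shifts. Suppose also that each chain has a junction in $[\tau,\tau+S]$ for each marker $\tau$. Then the values at time $0$ of the solutions $y_1,\dots,y_n$ given by Theorem \ref{shadow} form a stationary set which is hyperbolic of index $k$.
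\end{lem}
\emph{Proof}. The assignment in Theorem \ref{shadow} commutes with shifts, so the set is stationary. The markers have positive density and the pieces have length at least $1$. Hence the junctions of each chain satisfy $T_q\asymp q$ as $q\to\infty$. Put
\[
F(\omega)=\sum_{j=1}^n\ \sup_{0\leq r\leq r'\leq1}\log^+\|D\varphi_{r,r'}(y_j(r))\| .
\]
A unit time interval is covered by two consecutive steps of a chain. So by \eqref{est} and Definition \ref{piece}(ii),(iii), the time averages of $F(\theta_t\omega)$ stay bounded. By the ergodic theorem $F$ is integrable. The Lyapunov exponents along the $y_j$ therefore exist, as limits in continuous time. The last part of Theorem \ref{shadow}, applied at a junction before time $0$ and at one after it, shows that none is zero and exactly $k$ are positive. \eop

\subsection{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}

Take $n$ from Proposition \ref{classes}. We may assume that $|\psi|\leq1$ and that $\psi$ is $1$-Lipschitz in $x$. Put $\bar\psi=\int\psi(\omega,u(0))\,dm$.

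\underline{Step 1: states through which most solutions can be routed}. For an integer $S$ and a state $h$, let $\mathcal G_S(\omega,h)$ be the set of $\xi=(\omega,u)\in\X$ with the following two properties:
\begin{align}
&\sigma_s(\xi)\to h\to\sigma_t(\xi)\quad\text{for some }s,t\in T(\xi)\cap[0,S],\label{g1}\\
&\Big|\frac1T\int_0^T\psi(\theta_r\omega,u(r))\,dr-\bar\psi\Big|\leq\eta\quad\text{for all }T\geq S.\label{g2}
\end{align}
Let $M_S$ be the analytic set of $\omega$ for which there are states $h_1,\dots,h_n$ with
\begin{equation}\label{hall}
m_\omega\Big(\bigcup_{j\in J}\mathcal G_S(\omega,h_j)\Big)>\frac{|J|-1/2}{n}\qquad\text{for all non-empty }J\subset\{1,\dots,n\}.
\end{equation}

We claim that a.e.\ $\omega$ lies in some $M_S$. For each class $\mathcal C_j$ choose a track of one of its points. By Lemma \ref{tracks}, for $m_\omega$-a.e.\ $\xi$ with $u(0)\in\mathcal C_j$, the first state of the track of $\xi$ leads to all late enough states of the chosen track. So we can choose a state $h_j$ of that track which is reached from all these $\xi$ outside a set of measure less than $1/(4n^2)$. By the same lemma, $h_j\to\sigma_t(\xi)$ for large $t\in T(\xi)$. By Birkhoff's theorem, \eqref{g2} holds for large $S$. Hence for large $S$, the set $\mathcal G_S(\omega,h_j)$ contains $\{u(0)\in\mathcal C_j\}$ apart from a set of measure less than $1/(2n^2)$. Proposition \ref{classes} now gives \eqref{hall}, and the claim follows.

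Fix $S$ with $P(M_S)>0$, and a universally measurable choice of $(h_1,\dots,h_n)$ on $M_S$. Apply Lemma \ref{markers} to $M_S$, with
\[
L\geq\max\big(S+N_0,\ (2S+C_2)/\eta\big).
\]

\underline{Step 2: joining consecutive markers}. Let $\tau<\tau'$ be consecutive markers. Let $h_j$ and $\mathcal G_j$ be the states and sets belonging to $\theta_\tau\omega$, translated in time by $\tau$. Define $h_j'$ and $\mathcal G_j'$ from $\tau'$ in the same way. By \eqref{perf}, both families of sets satisfy \eqref{hall} with respect to the same measure $m_\omega$.

Suppose that $J,J'$ are non-empty and that $\mathcal G_i\cap\mathcal G_j'=\emptyset$ for all $i\in J$, $j\in J'$. Then \eqref{hall} gives $(|J|+|J'|-1)/n<1$, so $|J|+|J'|\leq n$. This is the condition in Hall's marriage theorem. Hence there are a permutation $\pi$ and elements
\[
\xi_j=(\omega,u_j)\in\mathcal G_j\cap\mathcal G'_{\pi(j)},\qquad 1\leq j\leq n .
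\]
(For $n=1$, this says that two sets of measure greater than $1/2$ intersect.) By \eqref{g1} and Lemma \ref{join}, there is a finite chain
\begin{equation}\label{link}
h_j\to\sigma_t(\xi_j)\to\sigma_s(\xi_j)\to h'_{\pi(j)},\qquad t\in[\tau,\tau+S],\quad s\in[\tau',\tau'+S],
\end{equation}
whose middle part is a single piece along $u_j$.

We choose $\pi$, the $\xi_j$ and these chains, with time measured from $\tau$, by a fixed universally measurable function of $\theta_\tau\omega$. This is possible because $\tau'-\tau$ and both families of states are such functions, and the requirements are analytic.

\underline{Step 3: conclusion}. Concatenating the chains \eqref{link} over all markers gives $n$ two-sided chains. Every choice was made as a function of the noise seen from a marker. So the unordered family commutes with all shifts, and Lemma \ref{stat} gives a hyperbolic stationary set of index $k$.

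Let $y$ be the solution whose chain passes through $h_j$. The interval $[\tau+S,\tau']$ lies in the middle piece of \eqref{link}. So \eqref{est} and \eqref{g2} give
\[
\Big|\int_\tau^{\tau'}\big(\psi(\theta_r\omega,y(r))-\bar\psi\big)dr\Big|\leq\eta(\tau'-\tau)+2S+C_2\leq2\eta(\tau'-\tau).
\]
Average over the $n$ solutions, sum over consecutive markers and apply the ergodic theorem. This gives \eqref{equi}, and Theorem \ref{t1} is proved. Under (A.4) we have $n=1$ by Proposition \ref{classes}. Taking $\psi$ independent of $\omega$ gives the weak approximation of $\mu$, and Theorem \ref{t2} is proved. \eop

\subsection{Proof of Theorem \ref{t3}}

An $\F_{-\infty,0}$-measurable stationary solution $Y$ has an invariant law, which must be $\mu$. So $(\omega,Y(\omega))$ has the law of $(\omega,u(0))$ under $m$, and this determines $Y$. It remains to show that if there are only finitely many hyperbolic stationary solutions of index $k$, say $Y^1,\dots,Y^r$, then $k=0$.

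\underline{Step 1: $m$ is a graph}. Apply Theorem \ref{t2} to $\psi(\omega,x)=1\wedge\min_i|x-Y^i(\omega)|$, using Borel versions of the $Y^i$, and let $\eta\to0$. We get $u(0)\in\{Y^1(\omega),\dots,Y^r(\omega)\}$ $m$-a.s. Each event $\{u(0)=Y^i(\omega)\}$ is forward invariant, so one of them has full measure. Hence, on an invariant set of full measure, $m_\omega$ is the point mass at some $\xi^\omega=(\omega,u^\omega)$. By \eqref{perf}, $\xi^{\theta_t\omega}=\Theta_t\xi^\omega$.

\underline{Step 2: there are no detours}. Call a piece a detour if, for some $s,t\in T(\xi^\omega)$, it starts close to $\sigma_s(\xi^\omega)$, it ends close to $\sigma_t(\xi^\omega)$, and \eqref{est} fails on it for $y=u^\omega$. Suppose that for some $S$ there is a detour within $[0,S]$ with positive probability. Place markers in this event with gaps at least $L\geq S+N_0$. Select a detour measurably at each marker, and join consecutive detours by a piece along $u^\omega$.

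Lemma \ref{stat} gives a hyperbolic stationary solution $Y_L$ of index $k$. Its path satisfies \eqref{est} on the detours, so it differs from $u^\omega$. Since the paths are continuous and stationary, $Y_L$ is not a.s.\ equal to $u^\omega(0)$. By \eqref{est} and the ergodic theorem,
\[
0<E\big[1\wedge|Y_L-u^\omega(0)|\big]\leq(S+C_2)/L .
\]
Letting $L\to\infty$ produces infinitely many solutions, contrary to assumption. So a.s.\ there is no detour.

\underline{Step 3: a stable set has positive measure}. Take $\xi,\xi'$ as in Step 1 of the proof of Proposition \ref{classes}. With positive probability they have close states at infinitely many integer times. For two such times $s<t$ with $t-s\geq N_0$, the piece along $u'$ from $s$ to $t$ is not a detour. Letting $t\to\infty$ in \eqref{est} gives $|u(j)-u'(j)|=O(e^{-\gamma j/2})$.

By Fubini's theorem we can therefore fix a future noise, a point $x_0$ and a constant $C$ such that the closed set
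\[
\mathcal S=\{x:\ |\varphi_{0,j}(x)-\varphi_{0,j}(x_0)|\leq Ce^{-\gamma j/2}\text{ for all integers }j\geq0\}
\]
has positive $\mu$-measure. We can also arrange that the forward solution from $\mu$-a.e.\ $x$ satisfies the bounds of Lemma \ref{pesin}, with some finite $\ell'$ in place of $\ell$. Fix such an $x\in\mathcal S$ at which (A.5) holds.

\underline{Step 4: this set is tangent to $\ker\Pi(0)$}. For $x'\in\mathcal S$ put $v_j=\varphi_{0,j}(x')-\varphi_{0,j}(x)$ and $\|v\|_*=\sup_{j\geq0}e^{\gamma j/4}|v_j|$. Since $|v_j|\leq2Ce^{-\gamma j/2}$, we have $\|v\|_*\to0$ as $x'\to x$ in $\mathcal S$. Define $R_i$ along the solution from $x$ as in Section \ref{s2}. For $x'$ near $x$,
\[
v_j=G(j,0)v_0+\sum_{i\geq0}G(j,i+1)R_i(v_i).
\]
Indeed, the $i$-th term is bounded by a constant times $e^{-\gamma|j-i|-\gamma i/4}\|v\|_*^2$, so the sum is at most $C'e^{-\gamma j/4}\|v\|_*^2$. The difference of the two sides is then a decaying solution of the linear equation which starts in $\ran\Pi(0)$, so it vanishes.

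It follows that $\|v\|_*\leq\ell'|v_0|+C'\|v\|_*^2$ and $|\Pi(0)v_0|\leq C'\|v\|_*^2$. Hence $\Pi(0)(x'-x)=O(|x'-x|^2)$ as $x'\to x$ in $\mathcal S$. So $\Pi(0)$ vanishes on every tangent vector of $\mathcal S$ at $x$. By (A.5), $\Pi(0)=0$, that is, $k=0$. \eop

\section{Applications}\label{s5}

\subsection{Proof of Corollary \ref{c1}}

We check (A.1), (A.2), (A.4) and (A.5).

\underline{The Navier--Stokes system}. Write $\|\cdot\|_r$ for the norm of $H^r$. The stochastic convolution $z$, started from $0$ at time $0$, is continuous in $H^r$ for $r<\kappa$. We use the following standard facts (see \cite{ks}, Chapter 2). Solving for $u-z$ pathwise gives a continuous cocycle, smooth in the initial value and in an added force. The map $\varphi_{0,1}$ is continuous from $H$ to $H^{\kappa-1}$, and its derivative is compact on $H$. Solutions starting in $H^{\kappa-1}$ stay locally bounded there. There is an invariant measure with finite second moment.

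For any solution $y$, the function $v=y-z$ satisfies
\begin{equation}\label{energy}
\frac d{dt}|v|^2+\nu\|v\|_1^2\leq2\|\nabla z\|_\infty|v|^2+C\|z\|_{L^4}^4 .
\end{equation}
Consider the solutions $y$ started at a time $s\in[0,3]$ within distance $1$ of $\varphi_{0,s}(x)$. By Gronwall's lemma and Fernique's theorem, they all satisfy $\int_s^3\|y\|_1^2\leq K:=(1+|x|^2)K_0(\omega)$, with $K_0$ integrable and $\F_{0,3}$-measurable.

Put $\mathcal E=L^\infty H\cap L^2H^1$. By Ladyzhenskaya's inequality, $B$ is bounded from $\mathcal E\times\mathcal E$ to $L^2H^{-1}$. The same inequality shows that the equation linearised along $y$, with force $F$, obeys
\[
\|\zeta\|_{\mathcal E}\leq Ce^{CK}\big(|\zeta(s)|+\|F\|_{L^2H^{-1}}\big).
\]
The difference $y-y'$ of two solutions solves the equation linearised along their average. The difference of the linearised solutions $\zeta,\zeta'$ along $y,y'$ solves the equation linearised along $y$, with force $-B(y-y',\zeta')-B(\zeta',y-y')$. Hence (A.2) holds with $\Gamma=Ce^{CK}$.

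With positive probability $z$ stays as small as we wish on any given time interval. So \eqref{energy} gives (A.4)(a) with $x_*=0$.

The strong Feller property in (A.4)(b) is of the type first proved in \cite{fm}. We give a short proof by coupling. Let $y,y'\in H^{\kappa-1}$, let $u$ be the solution from $y'$, and solve
\[
\partial_tw=\nu\Delta w-B(u,w)-B(w,u)-(1-t)B(w,w),\qquad w(0)=y-y'.
\]
Then $u+(1-t)w$ starts from $y$, equals $u$ at time $1$, and solves \eqref{ns} with the adapted extra force $-w$. Since $H^{\kappa-1}$ is an algebra,
\[
\frac d{dt}\|w\|_{\kappa-1}^2+\nu\|w\|_\kappa^2\leq C\big(\|u\|_{\kappa-1}^2+\|w\|_{\kappa-1}^2\big)\|w\|_{\kappa-1}^2 .
\]
Thus $\int_0^1\|w\|_\kappa^2\to0$ a.s.\ as $y\to y'$ in $H^{\kappa-1}$. By the lower bound on $|b_j|$, this integral controls the squared Cameron--Martin norm of the extra force. Switch the force off when the integral reaches $\epsilon^2$. Girsanov's theorem and Pinsker's inequality then give
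\[
\|P_1(y,\cdot)-P_1(y',\cdot)\|_{TV}\leq C\epsilon+P\Big(\int_0^1\|w\|_\kappa^2\geq\epsilon^2\Big).
\]
So $P_1$ is continuous in total variation on $H^{\kappa-1}$. By the continuity of $\varphi_{0,1}:H\to H^{\kappa-1}$, the same holds for $P_2$ on $H$. This proves (A.4), hence also uniqueness of $\mu$ and (A.1).

For (A.5), realise $x$ as $\varphi(1,\omega)x_0$ with $(\omega,x_0)$ of law $P\otimes\mu$. For each $j$ and rational $\epsilon\in(0,1)$, let $h$ be the Cameron--Martin direction which adds the force $\epsilon^{-1}1_{[1-\epsilon,1]}e_j$. The conditional laws of $P$ on lines parallel to $h$ have densities. So by Lebesgue's density theorem, a.s.\ on $\{x\in\mathcal S\}$ there are $s_i\downarrow0$ with $\varphi(1,\omega+s_ih)x_0\in\mathcal S$. The derivative of $x$ in the direction $h$ is therefore a tangent vector of $\mathcal S$. It is the value at time $1$ of the linearised solution with the above force, which tends to $e_j$ as $\epsilon\to0$. This proves (A.5).

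\underline{The reaction-diffusion system}. The cocycle is again constructed pathwise. The map $u\mapsto f(u)$ from $L^2$ to $L^1$ has a bounded Lipschitz derivative. The heat semigroup maps $L^1$ compactly into $L^2$, with norm $O(t^{-1/4})$ as $t\to0$. So the mild formulation gives (A.2) with a constant $\Gamma$. The bound $\langle f(p+p')-f(p'),p\rangle\leq C|p|-c|p|^2$ and the Krylov--Bogolyubov argument give an invariant measure.

For (A.4)(b), use the coupling above with
\[
\partial_tw=\nu\partial_x^2w+\frac{f(u+(1-t)w)-f(u)}{1-t},
\]
for which $|w|\leq C|y-y'|$. The proof of (A.5) is unchanged.

For (A.4)(a) with $x_*=0$, it is enough to find a deterministic force which steers $\mathcal K$ near $0$. Indeed, $f$ is Lipschitz, and with positive probability the stochastic convolution stays close to the convolution of that force. One unit of time with no force puts $\mathcal K$ into a ball of some radius $\rho$ in the uniform norm. Choose $p\in\R^d$ with $|p|>R+\rho+1$. A strong constant force acting for a short time translates all these solutions by $p$, with an error less than $1$. Under the force $-f(p)$ they then converge uniformly to $p$, by the maximum principle for $|u-p|^2$. A second short translation, by $-p$, brings them near $0$.

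The corollary now follows from Theorems \ref{t2} and \ref{t3}. \eop

\begin{rmk}
The proof of {\rm(A.2)} for Eq.\eqref{ns} used only the upper bound on $|b_j|$. So Theorem \ref{t1} also applies to the finite-dimensional forcing of Hairer and Mattingly \cite{hm}, for which $\mu$ is mixing. There too, either zero is an exponent or there is a finite hyperbolic stationary set.
\end{rmk}

\subsection{Proof of Corollary \ref{c2}}

Let $F$ be the drift in \eqref{hopf}. The invariant measure has density $p\propto\exp\big((\alpha|z|^2-a|z|^4/2)/\varepsilon^2\big)$, which gives (A.5). Integration by parts gives
\[
\lambda_1+\lambda_2=\int(\operatorname{div}F)\,p=-\frac{\varepsilon^2}2\int|\nabla\log p|^2\,p<0 .
\]
So $\lambda_1>0$ implies (A.3) with $k=1$.

With $W=\varepsilon(\beta_1+i\beta_2)$ we have $\frac d{dt}|z-W|^2\leq C(1+|W|^4)$. Hence (A.2) holds with $\log\Gamma=C(1+|x|^2+\sup_{[0,3]}|W|^4)$. Condition (A.4)(b) follows from ellipticity.

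For (A.4)(a), fix $R$ with $2aR^2>\alpha$ and consider the noise path $W=R(e^{2\pi iNt}-1)$. As $N\to\infty$, the function $y=z-Re^{2\pi iNt}$ converges, uniformly for bounded times and initial values, to a solution of the averaged equation
\[
\dot y=(\alpha+i\beta)y-(a+ib)(|y|^2+2R^2)y .
\]
Its solutions tend to $0$ uniformly on compact sets. At integer times $z=y+R$, so (A.4)(a) holds with $x_*=R$. Now apply Theorem \ref{t3}. \eop

\begin{rmk}\label{so3}
Theorem \ref{t1} is false without {\rm(A.3)}. By Oliver \cite{ol}, the group $SO(3)$ acts smoothly and without fixed points on some closed ball, and hence on its interior, which we identify with $\R^d$. Let $\varphi_{s,t}$ be the action of the increment $g_{s,t}$ of a Brownian motion on $SO(3)$. Conditions {\rm(A.1)} and {\rm(A.2)} hold for the invariant measure on any orbit.

Suppose that $\mathcal Y$ is a finite stationary set. Measure distances between sets in the Hausdorff metric of an invariant metric, and approximate $\mathcal Y$ in probability by an $\F_{-T,T}$-measurable $\mathcal Y'$. Then $g_{T,t-T}\,g_{0,T}\mathcal Y'(\omega)$ is close in probability to $g_{t-T,t}^{-1}\mathcal Y'(\theta_t\omega)$, uniformly in $t>2T$. The factor $g_{T,t-T}$ is independent of all the others, and its law tends to Haar measure in total variation. Resampling it shows that $g\mathcal Y=g'\mathcal Y$ a.s.\ for independent Haar elements $g,g'$. So $\mathcal Y$ is a finite invariant set of a connected group, and it consists of fixed points. This is a contradiction.
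\end{rmk}

\begin{thebibliography}{99}
\footnotesize

\bibitem{aq} M. Allahbakhshi, A. Quas, \emph{Class degree and relative maximal entropy}. Trans. Amer. Math. Soc., Vol.365 (2013), 1347--1368.

\bibitem{ar} L. Arnold, \emph{Random dynamical systems}. Springer (1998).

\bibitem{ac} L. Arnold, I. Chueshov, \emph{Order-preserving random dynamical systems: equilibria, attractors, applications}. Dynam. Stability Systems, Vol.13 (1998), 265--280.

\bibitem{bd} L. Backes, D. Dragi\v cevi\'c, \emph{Periodic approximation of exceptional Lyapunov exponents for semi-invertible operator cocycles}. Ann. Acad. Sci. Fenn. Math., Vol.44 (2019), 183--209.

\bibitem{bk} Y. Bakhtin, K. Khanin, \emph{On global solutions of the random Hamilton--Jacobi equations and the KPZ problem}. Nonlinearity, Vol.31 (2018), R93--R121.

\bibitem{bs} D. P. Bertsekas, S. E. Shreve, \emph{Stochastic optimal control: the discrete time case}. Academic Press (1978).

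\bibitem{cks} T. Caraballo, P. E. Kloeden, B. Schmalfuss, \emph{Exponentially stable stationary solutions for stochastic evolution equations and their perturbation}. Appl. Math. Optim., Vol.50 (2004), 183--207.

\bibitem{ce} D. Chemnitz, M. Engel, \emph{Positive Lyapunov exponent in the Hopf normal form with additive noise}. Comm. Math. Phys., Vol.402 (2023), 1807--1843.

\bibitem{fz} C. Feng, H. Z. Zhao, \emph{Random periodic solutions of SPDEs via integral equations and Wiener--Sobolev compact embedding}. J. Funct. Anal., Vol.262 (2012), 4377--4422.

\bibitem{fgs} F. Flandoli, B. Gess, M. Scheutzow, \emph{Synchronization by noise}. Probab. Theory Relat. Fields, Vol.168 (2017), 511--556.

\bibitem{fm} F. Flandoli, B. Maslowski, \emph{Ergodicity of the 2-D Navier--Stokes equation under random perturbations}. Comm. Math. Phys., Vol.172 (1995), 119--141.

\bibitem{gq} C. Gonz\'alez-Tokman, A. Quas, \emph{A semi-invertible operator Oseledets theorem}. Ergodic Theory Dynam. Systems, Vol.34 (2014), 1230--1272.

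\bibitem{hm} M. Hairer, J. C. Mattingly, \emph{Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations}. Ann. Probab., Vol.36 (2008), 2050--2091.

\bibitem{hll} W. Huang, Z. Lian, K. Lu, \emph{Ergodic theory of random Anosov systems mixing on fibers}. arXiv:1612.08394.

\bibitem{ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}. Publ. Math. IH\'ES, Vol.51 (1980), 137--173.

\bibitem{ki} Y. Kifer, \emph{Ergodic theory of random transformations}. Birkh\"auser (1986).

\bibitem{ks} S. Kuksin, A. Shirikyan, \emph{Mathematics of two-dimensional turbulence}. Cambridge University Press (2012).

\bibitem{ly} F. Ledrappier, L.-S. Young, \emph{Entropy formula for random transformations}. Probab. Theory Relat. Fields, Vol.80 (1988), 217--240.

\bibitem{lj} Y. Le Jan, \emph{\'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants}. Ann. Inst. H. Poincar\'e Probab. Statist., Vol.23 (1987), 111--120.

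\bibitem{li} L. Li, \emph{Global solutions for continuous-time Burgers equations and infinite-volume polymer measures}. arXiv:2611.08355.

\bibitem{ll} Z. Lian, K. Lu, \emph{Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space}. Mem. Amer. Math. Soc., Vol.206 (2010), No.967.

\bibitem{lyo} Z. Lian, L.-S. Young, \emph{Lyapunov exponents, periodic orbits and horseshoes for mappings of Hilbert spaces}. Ann. Henri Poincar\'e, Vol.12 (2011), 1081--1108.

\bibitem{lind} D. A. Lind, \emph{Split skew products, a related functional equation, and specification}. Israel J. Math., Vol.30 (1978), 236--254.

\bibitem{ma} J. C. Mattingly, \emph{Ergodicity of 2D Navier--Stokes equations with random forcing and large viscosity}. Comm. Math. Phys., Vol.206 (1999), 273--288.

\bibitem{mzz} S.-E. A. Mohammed, T. Zhang, H. Z. Zhao, \emph{The stable manifold theorem for semilinear stochastic evolution equations and stochastic partial differential equations}. Mem. Amer. Math. Soc., Vol.196 (2008), No.917.

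\bibitem{oo} G. Ochs, V. I. Oseledets, \emph{Topological fixed point theorems do not hold for random dynamical systems}. J. Dynam. Differential Equations, Vol.11 (1999), 583--593.

\bibitem{ol} R. Oliver, \emph{Smooth compact Lie group actions on disks}. Math. Z., Vol.149 (1976), 79--96.

\bibitem{zz1} Q. Zhang, H. Z. Zhao, \emph{Stationary solutions of SPDEs and infinite horizon BDSDEs}. J. Funct. Anal., Vol.252 (2007), 171--219.

\bibitem{zz2} Q. Zhang, H. Z. Zhao, \emph{Stationary solutions of SPDEs and infinite horizon BDSDEs with non-Lipschitz coefficients}. J. Differential Equations, Vol.248 (2010), 953--991.

\end{thebibliography}
\end{document}
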